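\documentclass[a4paper]{article}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newcommand{\eps}{\varepsilon}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\glush}{\mathcal{M}}
\newcommand{\deref}{\mathcal{D}}
\newcommand{\bind}[2]{\langle #1\colon #2\rangle}
\newcommand{\rr}[1]{\&#1}
\newcommand{\vop}[1]{{[_{#1}}}
\newcommand{\vcl}[1]{{]_{#1}}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\TMFA}{\mathsf{TMFA}}
\newcommand{\TMFArej}{\mathsf{TMFA^{rej}}}
\newcommand{\trap}{\mathsf{[trap]}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\snk}{\mathsf{snk}}
\newcommand{\scope}{\mathsf{scope}}
\newcommand{\visit}{\mathsf{visit}}
\newcommand{\iopen}{\mathtt{o}}
\newcommand{\iclose}{\mathtt{c}}
\newcommand{\ireset}{\mathtt{r}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
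\newtheorem{example}{Example}

\title{Deterministic Regular Expressions With Back-References:\\ A Short Proof by Backward Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freydenberger and Schmid showed that deterministic regular expressions with back-references can be recognized, translated into deterministic memory automata, and matched efficiently. We give a short and self-contained proof. Its core is one backward search per letter in the Thompson automaton, which tests determinism and lists the transitions at the same time. The proof also improves the bounds. For an expression $\alpha$ over $\Sigma$ with $k$ variables and $n$ occurrences of terminals and references, the time for the test drops from $O(|\Sigma||\alpha|n)$ to $O(|\Sigma||\alpha|)$, and the time for the translation to $O(|\Sigma|(|\alpha|+kn))$.
\end{abstract}

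\section{Introduction}

Back-references make regular expressions more expressive and harder to match, while determinism makes them less expressive and easier to match. This paper is concerned with the theorem that allows the two to be combined.

\subsubsection*{Back-References}
A \emph{regex} is a regular expression that can store a matched factor in a variable and demand it again later. For instance, $\bind{x}{\ta^+}\,\tb\,\rr{x}$ describes the words $\ta^i\tb\ta^i$ with $i\geq 1$. Matching regex is $\mathsf{NP}$-complete (see Aho~\cite{aho}), which has led to the study of tractable fragments, for example by Schmid~\cite{sch19}, Nogami and Terauchi~\cite{nt}, and Bille, G{\o}rtz, and Jessen~\cite{bgj}.

\subsubsection*{Determinism}
A classical regular expression is deterministic if its Glushkov automaton~\cite{glu} is; see Br\"uggemann-Klein and Wood~\cite{bkw}. This can be tested in time $O(|\Sigma||\alpha|)$ (Br\"uggemann-Klein~\cite{bk}), and even in linear time (Groz and Maneth~\cite{gm}).

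Freydenberger and Schmid~\cite{fs} carried the notion over to regex. Let $\alpha$ have $k$ variables and $n$ occurrences of terminals and references. Their central theorem \cite[Theorem~4]{fs} gives an equivalent memory automaton $\glush(\alpha)$ with $n+2$ states that is deterministic exactly when $\alpha$ is. In time $O(|\Sigma||\alpha|n)$, their algorithm either computes this automaton or finds that $\alpha$ is not deterministic. From this, they obtain that a deterministic regex can be matched against a word $w$ in time $O(|\Sigma||\alpha|n+k|w|)$ \cite[Theorem~5]{fs}.\footnote{All statements about~\cite{fs}, including the numbering, refer to the arXiv version of February 2018.}

Their proof, the only one we know of, builds a graph with bracket words on its edges by a recursion with six cases. It needs net actions and minimal representations of bracket words, two constructions for the Kleene plus, and a discussion of which operators can hide non-determinism. The induction for its correctness is not written out. For matching, chains of $\eps$-transitions and of memory recalls are contracted into lists, with further cases for loops and for acceptance.

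\subsubsection*{A Shorter Proof}
We prove both theorems in the following stronger form.
\begin{enumerate}
\item Every regex $\alpha$ has an equivalent memory automaton $\glush(\alpha)$ with $n+2$ states that is deterministic if and only if $\alpha$ is.
\item Determinism of $\alpha$ can be decided in time $O(|\Sigma||\alpha|)$. If $\alpha$ is deterministic, $\glush(\alpha)$ can be computed in time $O(|\Sigma|(|\alpha|+kn))$.
\item For deterministic $\alpha$, whether $w\in\lang(\alpha)$ can be decided in time $O(|\Sigma|(|\alpha|+kn)+k|w|)$.
\end{enumerate}
As $k,n\leq|\alpha|$, this implies the bounds above. It also implies the bound $O(|\Sigma||\alpha|k)$ that appears in the introduction of~\cite{fs}, and it answers the question from the conclusions of~\cite{fs} whether $\glush(\alpha)$ can be computed faster.

The main observation is that bracket words never have to be composed or compared. Once the next input letter is fixed, determinism says that each node of the Thompson automaton has at most one word with which to continue. Every marked symbol labels a single edge, so it is enough to compare the \emph{first} symbols of these words. An ordinary graph search does this, without knowing which operator an edge came from.

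Several ingredients are known. Schmid~\cite{sch19} uses the automaton of Thompson~\cite{tho} for other classes of regex, and Allauzen and Mohri~\cite{am} obtain the classical Glushkov automaton from it by $\eps$-removal. Our search is in the spirit of the first sets of LL(1) parsing (see Knuth~\cite{knu}). It is also related to the one-pass test of the RE2 library (see Cox~\cite{cox}), which searches forward from each state and has no back-references. That a state can determine which variables are open is used by Freydenberger, Kimelfeld, and Peterfreund~\cite{fkp}. Finally, the idea that only the first recall of each memory in a chain matters is taken from~\cite{fs}. No result of these papers is needed in the proofs.

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:tmfa} recalls memory automata and shows how to run the deterministic ones that we need. Section~\ref{sec:drx} contains the search and the two theorems, and Section~\ref{sec:concl} lists some open questions.

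\section{Preliminaries}\label{sec:prelim}

The definitions of regex, memory automata, and determinism are those of~\cite{fs}. We write $\Sigma$ for the finite, non-empty terminal alphabet and $\eps$ for the empty word.

\begin{definition}[Regex]
\emph{Regex} are built from $\eps$, terminals $a\in\Sigma$, and \emph{references} $\rr{x}$ to variables $x$ by concatenation $\beta\beta'$, disjunction $\beta\vee\beta'$, Kleene plus $\beta^+$, and \emph{binding} $\bind{x}{\beta}$. In a binding, $x$ must not occur in $\beta$. We abbreviate $\eps\vee\beta^+$ by $\beta^*$.
\end{definition}

In~\cite{fs}, $\emptyset$ is also a regex, but it is never a proper subexpression. It is deterministic, and a two-state automaton without final states accepts its language, so we disregard it.

Replacing each $\bind{x}{\beta}$ in $\alpha$ by $\vop{x}\beta\vcl{x}$, and each $\rr{x}$ by $x$, gives a classical regular expression $\alpha_{\mathcal R}$. Its words are the \emph{ref-words} of $\alpha$ (Schmid~\cite{sch16}). In a ref-word, a reference to $x$ stands for the value of the nearest binding of $x$ to its left, or for $\eps$ if there is none. We evaluate this from left to right, starting with all variables empty and closed:
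\begin{itemize}
\item $\vop{x}$ empties $x$ and opens it, and $\vcl{x}$ closes it.
\item A terminal outputs itself, and a reference outputs the content of its variable. In both cases, the output is appended to every open variable.
\end{itemize}
The total output of a ref-word $r$ is denoted by $\deref(r)$, and $\lang(\alpha):=\{\deref(r)\mid r\in\lang(\alpha_{\mathcal R})\}$.

The size $|\alpha|$ is the number of nodes in the syntax tree. We use a unit-cost RAM on which letters and variables can index arrays. Inside time bounds, $k$ and $n$ are taken to be at least~$1$.

\section{Memory Automata with Trap State}\label{sec:tmfa}

\begin{definition}[Memory automata]
A \emph{memory automaton with trap state} ($\TMFA$) is a finite automaton with memories $1,\ldots,k$. Each memory has a content in $\Sigma^*$ and is either open or closed; initially, it is empty and closed. A transition has a label $b\in\Sigma\cup\{\eps\}\cup\{1,\ldots,k\}$ and an instruction $s_x\in\{\iopen,\iclose,\ireset,\diamond\}$ for each memory $x$. If $b\in\Sigma\cup\{\eps\}$, it consumes $v=b$ from the input. Otherwise, it \emph{recalls} memory $b$: it must have $s_b=\iclose$, and it consumes the content $v$ that $b$ had before the step. The instructions act as follows:
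\begin{itemize}
\item $\iopen$ opens the memory and sets its content to $v$,
\item $\iclose$ closes the memory and keeps its content,
\item $\ireset$ closes the memory and empties it,
\item $\diamond$ appends $v$ if the memory is open, and does nothing otherwise.
\end{itemize}
A recall that does not match the input leads to the state $\trap$, which is never left. A word is accepted if some run consumes it and ends in a final state. In a $\TMFArej$, the state $\trap$ is not final.
\end{definition}

We only use $\TMFArej$. Hence, we can treat $\trap$ as a state without transitions, and a failed recall as a step that cannot be taken.

\subsection{Deterministic Automata}

Call a state \emph{forced} if it has an $\eps$-transition or a recall transition. A $\TMFArej$ is \emph{deterministic} if every forced state has only one transition, and every other state has at most one transition per letter. We call it \emph{scoped} if each state $p\neq\trap$ comes with a set $\scope(p)$ such that, whenever a run is in $p$, the open memories are exactly those in $\scope(p)$.

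The only obstacle to running such an automaton quickly is that many consecutive steps may consume nothing.

\begin{theorem}\label{thm:run}
Let $M$ be a scoped deterministic $\TMFArej$ with $m$ states and $k$ memories, given by its transition table. Whether $M$ accepts $w$ can be decided in time $O(km+k|w|)$.
\end{theorem}

\begin{proof}
Following the transitions of forced states from a state $p$ gives a sequence $p=p_0,p_1,\ldots$, which ends at the first unforced state if there is one. A forced state \emph{touches} $x$ if its transition recalls $x$ or has $s_x\in\{\iopen,\ireset\}$. Let $d(p)$ be the least $j$ for which $p_j$ is unforced, and let $d_x(p)$ be the least $j$ for which $p_j$ touches $x$, where $\min\emptyset=\infty$. Each of these $k+1$ functions is the distance to a set of states in a graph with at most $m$ edges. Backward breadth-first search computes all of them, together with the states at which the distances are attained, in time $O(km)$.

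\subparagraph*{Skipping empty steps:}
Suppose that $M$ is in state $p$ with memory contents $u_1,\ldots,u_k$. Let $t$ be the minimum of $d(p)$ and of all finite $d_x(p)$ such that $u_x\neq\eps$ and $p_{d_x(p)}$ recalls $x$. We claim, for every integer $j$ with $0\leq j\leq t$:
\begin{quote}
The next $j$ steps consume nothing and lead to $p_j$. Afterwards, memory $x$ contains $\eps$ if $d_x(p)<j$, and $u_x$ otherwise.
\end{quote}
This is trivial for $j=0$. Assume it for some $j<t$; then $p_j$ is forced. If $p_j$ recalls $x$, then either $d_x(p)<j$, or $d_x(p)=j$ and $u_x=\eps$ by the choice of $t$. In both cases, $x$ is empty. So the step from $p_j$ consumes nothing. It leaves the memories that it touches empty and keeps all other contents, which proves the claim for $j+1$.

If $t=\infty$, then $M$ never consumes another letter. Otherwise, we can set up the configuration at $p_t$ in time $O(k)$, as its open memories are given by $\scope(p_t)$. This state is unforced or recalls a non-empty memory, so any step from it consumes at least one letter.

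\subparagraph*{Simulation:}
While input remains, we compute $t$, jump to $p_t$, and take one step. We reject if $t=\infty$ or if no step is possible. This takes at most $|w|$ rounds. Once the input is used up, only forced states can be left, so every state that is still visited is visited within $m$ steps. We take these steps one by one, as far as possible, and accept if the current state or one of the visited states is final.

Each content is a factor of $w$, and we store its end position and its length. The content of an open memory is a suffix of the consumed input, so appending to it takes constant time. Thus, each round and each step costs $O(k)$, apart from comparing letters in recalls. A successful recall compares as many letters as it consumes, and there is at most one failed recall. The comparisons therefore cost $O(|w|)$ in total.
\end{proof}

\section{Deterministic Regex}\label{sec:drx}

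Fix a regex $\alpha$ with variables $1,\ldots,k$. Let $\tilde\alpha$ be obtained from $\alpha_{\mathcal R}$ by giving each occurrence of a terminal, a reference, or a bracket its own index. We call the $n$ indexed terminals and references \emph{positions}. From now on, \emph{bracket} means indexed bracket, and the letter $\gamma$ denotes a possibly empty word of brackets.

\begin{definition}[Determinism]\label{def:det}
The regex $\alpha$ is \emph{not deterministic} if $\lang(\tilde\alpha)$ contains words $r\gamma_1q_1z_1$ and $r\gamma_2q_2z_2$ with positions $q_1,q_2$ such that
\begin{enumerate}
\item $q_1\neq q_2$, and both are occurrences of the same terminal, or
\item $q_1\neq q_2$, and $q_1$ is a reference, or
\item $q_1=q_2$ and $\gamma_1\neq\gamma_2$,
\end{enumerate}
or if
\begin{enumerate}
\item[4.] $\lang(\tilde\alpha)$ contains words $r\gamma_1$ and $r\gamma_2$ with $\gamma_1\neq\gamma_2$.
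\end{enumerate}
In all other cases, $\alpha$ is \emph{deterministic}.
\end{definition}

Take two new symbols $\src$ and $\snk$, and let $K:=\src\cdot\lang(\tilde\alpha)\cdot\snk$. We build a Thompson automaton $N$ for $K$ in the usual way. Start with one edge, labeled $\src\cdot\tilde\alpha\cdot\snk$, from an initial node to a final node. Then repeatedly replace an edge from $u$ to $v$ that is labeled
\begin{itemize}
\item $\beta\vee\beta'$ by two parallel edges with labels $\beta$ and $\beta'$,
\item $\beta\beta'$ by two consecutive edges with labels $\beta$ and $\beta'$ through a new node,
\item $\beta^+$ by $u\xrightarrow{\eps}u'\xrightarrow{\beta}v'\xrightarrow{\eps}v$ and $v'\xrightarrow{\eps}u'$, where $u'$ and $v'$ are new nodes.
\end{itemize}
These replacements preserve the accepted language, and they keep every edge on an accepting path. They take time $O(|\alpha|)$ in total. In the resulting automaton $N$, \emph{each symbol other than $\eps$ labels exactly one edge}, and we identify the symbol with this edge. An edge leads from its \emph{tail} to its \emph{head}. A node \emph{reads} a word if that word labels a path starting at the node.

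For $a\in\Sigma$, let $P_a$ consist of all occurrences of $a$ and all references, and let $P_{\snk}:=\{\snk\}$. For $a\in\Sigma\cup\{\snk\}$, an \emph{$a$-block} is a word $\gamma q$ with $q\in P_a$. With this notion, the four conditions become one.

\begin{lemma}\label{lem:blocks}
The regex $\alpha$ is not deterministic if and only if, for some $a\in\Sigma\cup\{\snk\}$, some node of $N$ reads two different $a$-blocks.
\end{lemma}

\begin{proof}
Up to their order, two different blocks $\gamma_1q_1$ and $\gamma_2q_2$ are $a$-blocks for a common $a\in\Sigma$ exactly in cases 1--3 of Definition~\ref{def:det}, and case~4 describes two different $\snk$-blocks. Hence, $\alpha$ is not deterministic if and only if there are different $a$-blocks $b_1,b_2$ and a word $r$ such that $\src\,r\,b_1$ and $\src\,r\,b_2$ are prefixes of words in $K$. In that case, the head of the last symbol of $\src\,r$ reads both blocks. Conversely, if a node reads $b_1$ and $b_2$, we can take for $\src\,r$ the label of any path from the initial node to it, as all edges lie on accepting paths.
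\end{proof}

A \emph{link} is a word $p\gamma q$ that labels a path in $N$, where $p$ is $\src$ or a position, and $q$ is a position or $\snk$. Links will become transitions. The \emph{$a$-search} removes all marks from the nodes of $N$. It then calls $\visit(u,q)$ for each $q\in P_a$, where $u$ is the tail of $q$.

\begin{quote}
\begin{tabbing}
\quad\=\quad\=\kill
$\visit(u,\sigma)$:\\
\>if $u$ already has a mark: return if it is $\sigma$, and \textbf{abort} the search otherwise;\\
\>mark $u$ with $\sigma$;\\
\>for each edge $e$ from a node $u'$ to $u$:\\
\>\>if $e$ is an $\eps$-edge, call $\visit(u',\sigma)$;\\
\>\>if $e$ is a bracket, call $\visit(u',e)$;\\
\>\>if $e$ is $\src$ or a position, report $e$ followed by the current block.
\end{tabbing}
\end{quote}
Here, the \emph{current block} is the label of the path that is formed by the edges on the recursion stack. During a call $\visit(u,\sigma)$, this path leads from $u$ through some $q\in P_a$, and its label is an $a$-block with first symbol $\sigma$. Each node is marked at most once, so each edge is inspected at most once. Hence, the search makes at most $n+1$ reports, and it takes time $O(|\alpha|)$ apart from writing them down.

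\begin{lemma}\label{lem:search}
The $a$-search aborts if and only if some node reads two different $a$-blocks. If it does not abort, it reports exactly the links $pb$ in which $b$ is an $a$-block.
\end{lemma}

\begin{proof}
If the search aborts at $u$, then $u$ reads two $a$-blocks with different first symbols. Now assume that it does not abort, so that every call $\visit(u,\sigma)$ leaves $u$ marked with $\sigma$. We show:
\begin{equation}\label{eq:mark}
\text{If $u$ reads an $a$-block $b$, then $u$ is marked with the first symbol of $b$.}
\end{equation}
We use induction on the length of a shortest path from $u$ with label $b$. If this path is a single edge, one of the initial calls applies. Otherwise, it begins with an $\eps$-edge or a bracket from $u$ to some $v$, and the rest of the path is labeled with an $a$-block. By induction, $v$ is marked with the first symbol of that block. The call that marked $v$ then called $\visit$ on $u$ and the first symbol of $b$. This proves~\eqref{eq:mark}.

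Suppose that $u$ reads two different $a$-blocks. Neither is a prefix of the other, so removing their longest common prefix leaves two $a$-blocks with different first symbols. Both are read by the same node: by $u$ if the prefix is empty, and otherwise by the head of the last symbol of the prefix. This contradicts~\eqref{eq:mark}.

Finally, every report is a link of the stated form. Conversely, if $pb$ is such a link, then the head of $p$ is marked by~\eqref{eq:mark}. The call that marked it reported $p$ with the current block, and this block is $b$ by uniqueness.
\end{proof}

\begin{example}
The Thompson automaton of $(\ta^*)^+\tb$ has a cycle of $\eps$-edges. This is harmless, because the $\tb$-search marks every node that it meets with $\tb$. For $\bind{x}{\ta^*}^+\tb$, the node at the end of the loop body reads both $\tb$ and $\vop{x}\vcl{x}\tb$. It is offered the marks $\tb$ and $\vop{x}$, and the search aborts.
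\end{example}

\begin{theorem}\label{thm:glushkov}
From a regex $\alpha$ with $k$ variables and $n$ occurrences of terminals and references, one can construct a scoped $\TMFArej$ $\glush(\alpha)$ with $n+2$ states and $k$ memories that accepts $\lang(\alpha)$, and that is deterministic if and only if $\alpha$ is. Determinism of $\alpha$ can be decided in time $O(|\Sigma||\alpha|)$. If $\alpha$ is deterministic, $\glush(\alpha)$ can be computed in time $O(|\Sigma|(|\alpha|+kn))$.
\end{theorem}

\begin{proof}
For a position $q$, let $\scope(q)$ be the set of all $x$ such that $q$ lies inside a binding of $x$, and let $\scope(\src):=\emptyset$. Whenever the evaluation of a ref-word arrives at $q$, the open variables are exactly those in $\scope(q)$. Let $E(\gamma)$ be the set of variables that have an opening bracket in $\gamma$.

\subparagraph*{The automaton:}
The states are the initial state $\src$, the $n$ positions, and $\trap$. A state $p$ is final if there is a link $p\gamma\,\snk$. Each link $p\gamma q$ with $q\neq\snk$ gives a transition from $p$ to $q$ with the following instructions $s_x$:
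\[
\begin{array}{c|cc}
 & x\in E(\gamma) & x\notin E(\gamma)\\ \hline
x\in\scope(q) & \iopen & \diamond\\
x\notin\scope(q) & \ireset & \iclose
\end{array}
\]
If $q$ is an occurrence of $a\in\Sigma$, the label of the transition is $a$. If $q$ is a reference to $y$, the label is $\eps$ if $y\in E(\gamma)$, and $y$ otherwise. As $y$ does not occur inside its own bindings, we have $y\notin\scope(q)$. So a transition that recalls $y$ has $s_y=\iclose$, as required.

A transition depends only on the triple $(p,E(\gamma),q)$. For any $\alpha$, these finitely many triples can be found by reachability in the product of $N$ with the sets of variables.

\subparagraph*{Correctness:}
Paths of $N$ can be cut and glued at positions, because each position is a single edge. Hence, $K$ consists exactly of the words
\[
q_0\,\gamma_1q_1\cdots\gamma_\ell q_\ell\,\gamma_{\ell+1}q_{\ell+1}
\qquad(q_0=\src,\ q_{\ell+1}=\snk)
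\]
in which every $q_{i-1}\gamma_iq_i$ is a link. So each ref-word gives a sequence of transitions from $\src$ to a final state, and each such sequence arises in this way.

We show by induction on $i\leq\ell$ that the first $i$ transitions consume the output of $\gamma_1q_1\cdots\gamma_iq_i$, and that they give the memories the contents and statuses that this word gives the variables. Evaluating $\gamma_i$ empties the variables in $E(\gamma_i)$, keeps all other contents, and leaves exactly $\scope(q_i)$ open. Thus, the word $v$ that $q_i$ outputs is the word that the transition consumes. Then $v$ is appended to the variables in $\scope(q_i)$. The four entries of the table have exactly this effect. For the entry $\diamond$, note that a variable in $\scope(q_i)\setminus E(\gamma_i)$ was already open before $\gamma_i$.

The brackets in $\gamma_{\ell+1}$ output nothing, so the automaton accepts $\lang(\alpha)$. It is scoped by the same induction, since every path from $\src$ extends to a final state.

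\subparagraph*{Determinism:}
Suppose that two different transitions leave $p$, and that they read the same letter or one of them is an $\eps$-transition or a recall. Then they come from different links $pb_1$ and $pb_2$ in which $b_1$ and $b_2$ are $a$-blocks for a common $a\in\Sigma$. By Lemma~\ref{lem:blocks}, $\alpha$ is not deterministic.

The converse needs a small adjustment, as it does in~\cite{fs}, because transitions do not retain all information about brackets. If $\alpha$ is not deterministic but the automaton is, we add two transitions from $\src$ to $\trap$, one labeled with $\eps$ and one with a letter. This destroys determinism and changes neither the states nor the language.

\subparagraph*{Complexity:}
By Lemmas~\ref{lem:blocks} and~\ref{lem:search}, $\alpha$ is deterministic if and only if none of the $|\Sigma|+1$ searches aborts. This is checked in time $O(|\Sigma||\alpha|)$.

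If no search aborts, the searches report all links. One traversal of the syntax tree computes the sets $\scope(q)$ as bit vectors in time $O(|\alpha|+kn)$. During a search, we keep a counter for each variable that holds the number of its opening brackets in the current block. This costs constant time per call, and it makes $E(\gamma)$ available at each report. A report is thus turned into a transition or a final state in time $O(k)$; a transition that is found again overwrites its own entry in the table. With at most $n+1$ reports per search, the total time is $O(|\Sigma|(|\alpha|+kn))$.
\end{proof}

\begin{example}
For $\alpha=\bind{x}{\ta}\bind{x}{\eps}\rr{x}$, the links are $\src\,\vop{x}\ta$, $\ta\vcl{x}\vop{x}\vcl{x}x$, and $x\,\snk$ (without indices). They give the automaton
\[
\src\xrightarrow{\ \ta,\,\iopen\ }\ta\xrightarrow{\ \eps,\,\ireset\ }x
\]
with final state $x$, which accepts $\lang(\alpha)=\{\ta\}$.
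\end{example}

This example shows why the label $\eps$ is used. The rule in~\cite{fs} labels the second transition with a recall of $x$ and replaces $\ireset$ by $\iclose$, so that the automaton accepts $\ta\ta$ instead. If $\eps$-transitions are unwanted, one can add a memory that is never opened and recall it in their place.

Applying Theorem~\ref{thm:run} to $\glush(\alpha)$, with $m=n+2$, yields the bound for matching.

\begin{theorem}\label{thm:membership}
Let $\alpha$ be a deterministic regex with $k$ variables and $n$ occurrences of terminals and references, and let $w\in\Sigma^*$. Whether $w\in\lang(\alpha)$ can be decided in time $O(|\Sigma|(|\alpha|+kn)+k|w|)$, and hence in time $O(|\Sigma||\alpha|n+k|w|)$.
\end{theorem}

\section{Conclusions and Further Directions}\label{sec:concl}

One backward search per letter suffices to test a regex for determinism and to build its Glushkov automaton. The term $|\Sigma|kn$ in the construction time is the size of a full transition table. For a bounded number of variables, the time is $O(|\Sigma||\alpha|)$, as it is for classical deterministic expressions~\cite{bk}.

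Two questions remain. Can the factor $|\Sigma|$ be removed from the test, as Groz and Maneth~\cite{gm} did for expressions without variables? And can the factor $k$ in front of $|w|$ be avoided?

\end{document}
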